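\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{\noindent}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\bf Hypersurfaces and double spaces have the largest quantum periods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\nt {\bf 1. Introduction.} In 2001 Landsberg proved that if only finitely
many lines pass through a general point of an $n$-dimensional complex
projective variety, then there are at most $n!$ of them \cite{La}.
(Threefolds had been treated by Mezzetti and Portelli \cite{MP}.) The bound
ignores the degree and codimension of the variety, and it is attained by a
hypersurface of degree $n$. One would like an equally sharp theorem for
curves of every degree. Hwang \cite{Hw} bounded the number of families of
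curves of degree $e$ through a general point by a function of $n$ and $e$,
and McLean \cite{Mc} recently bounded the primary genus zero Gromov-Witten
invariants of a variety in terms of the degrees of its equations. These
bounds are very large, and they do not single out an extremal variety.

\medskip

Rational curves of higher degree through a point usually move, and on a Fano
manifold $X$ the standard way to count them is the quantum period
\cite{CCGK}. For a curve class $\beta$, put $c(\beta)=-K_X\cdot\beta$ and:
$$N_\beta:=\int_{[\overline M_{0,1}(X,\beta)]^{vir}}
\psi^{c(\beta)-2}\cup ev^*[pt],\qquad
G_X(t):=\sum_\beta N_\beta\,t^{c(\beta)}$$
where $N_0=1$, and $N_\beta=0$ if $c(\beta)=1$. If $G_X=\sum G_ct^c$, the
growth rate
$$T(X):=\limsup_{c\to\infty}|c!\,G_c|^{1/c}$$
is the ``A-model conifold value'' of \cite{GHIKLS}. It is the spectral radius
of quantum multiplication by $c_1$ whenever Property $\OO$ and Gamma
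conjecture I hold. For toric manifolds it is at most $n+b_2$
\cite{Gal,GHIKLS}, but Galkin remarks in \cite{Gal} that other Fano manifolds
usually lie far above this bound. So we ask how large a quantum period can be,
and which manifolds are extremal.

\medskip

In this paper we answer these questions, in every dimension and index, when
the fundamental divisor is very ample or base point free. Suppose that
$n=\dim X\ge 2$ and $-K_X=\iota H$ with $1\le\iota\le n$. We call $\iota$ the
index, although $H$ need not be primitive. There are two cases, each with an
integer $a$ and a ``model'' $X_0$:

\medskip

(A) $H$ is very ample. Here $a=1$, and $X_0\subset\PP^{n+1}$ is a smooth
hypersurface of degree $d=n+2-\iota$.

\medskip

(B) $H$ is base point free. Here $a=n+1-\iota$, and $X_0$ is a double cover of
$\PP^n$ branched along a smooth hypersurface of degree $d=2a$.

\medskip

In both cases $X_0$ is a hypersurface of degree $d=n+1+a-\iota$ in
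$\PP(1^{n+1},a)$. Set:
$$N_e:=\sum_{H\cdot\beta=e}N_\beta\qquad\mbox{and}\qquad
I_e:=\frac{(de)!}{(e!)^{n+1}(ae)!}$$

\nt {\bf Main Theorem:} In case (A) or (B), the $N_e$ are non-negative and
satisfy the following inequalities for all $e$.

\medskip

\nt {\bf Index Two or More:} If $\iota\ge2$, then:
$$N_e\le I_e$$

\nt {\bf Index One:} If $\iota=1$, then:
$$\sum_{r=0}^e\frac{I_1^{\,r}}{r!}\,N_{e-r}\le I_e$$

\nt {\bf Equality:} Equality holds for all $e$ if and only if $(X,H)$ is
itself a model.

\medskip

That the models give equality is Givental's mirror theorem \cite{Gi} (see
\cite[\S D]{CCGK} for the weighted case), which says that
$G_{X_0}=\sum I_et^{\iota e}$ if $\iota\ge2$ and
$G_{X_0}=\exp(-I_1t)\sum I_et^e$ if $\iota=1$. Thus in every index:
$$G_X(t)\le G_{X_0}(t)\quad\mbox{for all } t>0$$
and equality at a single $t>0$ forces $X$ to be a hypersurface in case (A) and
a double space in case (B). For $e=1$ and $\iota=2$, the inequality in case
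(A) is Landsberg's. Taking $H=-K_X$, we obtain the optimal bounds:
$$T(X)\le (n+1)^{n+1}-(n+1)!\qquad\mbox{and}\qquad
T(X)\le (4n)^n-\frac{(2n)!}{n!}$$
when $-K_X$ is very ample and base point free, respectively. Some hypothesis
is needed here. For arbitrary Fano manifolds we get an explicit bound on
$T(X)$ in \S 6, which we do not claim is sharp. In \S 7 we prove a sharp
comparison of the same kind for the actual numbers of rational curves through
several points, on surfaces and threefolds that need be neither smooth nor
Fano.

\medskip

The idea is to project $X$ onto a hypersurface $F=0$. The degree of $F$ is
not controlled, but we will only use the first $de$ Taylor coefficients of $F$
along a parametrized curve. At a general point of $X$ these already cut out a
scheme of the right dimension. Its weighted degree is $I_e$, and $N_e$ is the
weighted degree of some of its components.

\medskip

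Several ingredients are borrowed. The circle action on the domain and the map
from the graph space to a linear space of polynomials are due to Givental
\cite{Gi}, and we compare the two spaces by the correspondence of residues, as
in Bertram \cite[\S 3]{Be}. Braverman \cite{Br} interpreted the $J$-functions
of flag manifolds as equivariant volumes of spaces of based maps. Gathmann
\cite{Gat} derived the mirror formula by raising the order of contact with a
hypersurface, and osculating rational curves were counted by Muratore
\cite{Mu} and McDuff-Siegel \cite{MS}. Landsberg's own proof bounds the lines
on $X$ by the osculating lines, and our Lemma 3.1 is a form of the familiar
principle that a general member of a covering family of logarithmic curves is
free (see \cite{KM}).

\bigskip

\nt {\bf 2. Based Maps and Their Volumes.} Let $\CC^*$ act on $A=\CC^N$ with
positive weights $w_1,\dots,w_N$, and let $z$ be the equivariant parameter.

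\medskip

\nt {\bf Definition:} The volume of an invariant $c$-dimensional cycle $Z$ on
$A$ is the number $\vol(Z)$ such that the equivariant class of $Z$ is
$\vol(Z)\,w_1\cdots w_N\,z^{N-c}$.

\medskip

Thus $\vol(Z)z^{-c}$ is the equivariant multiplicity of $Z$ at the origin
\cite[\S4]{Bri}. The volume is multiplicative for products, it is preserved by
proper equivariant push-forward of cycles, and $\vol(A)=1/\prod w_i$. Under
the cover $(v_i)\mapsto(v_i^{w_i})$, a subvariety $Z$ pulls back to an
ordinary cone of degree $\vol(Z)\prod w_i$, so $\vol(Z)>0$. We need two forms
of B\'ezout's theorem.

\medskip

\nt {\bf Lemma 2.1:} (a) Let $g_1,\dots,g_b$ be homogeneous of positive
weights $d_1,\dots,d_b$. If $Z$ runs over the components of codimension $b$ of
their zero scheme, with multiplicities $m_Z$, then:
$$\sum m_Z\vol(Z)\le \frac{d_1\cdots d_b}{w_1\cdots w_N}$$
with equality if there are no larger components.

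\medskip

(b) If $g_1,\dots,g_N$ are power series of weighted orders at least
$d_1,\dots,d_N$, then the ideal they generate has colength at least
$\prod d_j/\prod w_i$.

\medskip

{\bf Proof:} For (a), intersect with one $g_j$ at a time, first discarding the
components on which it vanishes. Intersecting multiplies the volume by $d_j$,
and discarding lowers it. Nothing containing $Z$ is discarded, because the
$g_j$ form a regular sequence at the generic point of $Z$. For (b), pull back
by the cover above, which is flat of degree $\prod w_i$, and apply
\cite[Corollary 12.4]{Fu}.

\medskip

Now let $X$ be a Fano manifold and let $H$ be any ample, base point free
divisor. General sections $x_0,\dots,x_n$ of $H$ define a finite map
$\pi:X\to\PP^n$, which we fix. Given $a\ge1$, let $Y$ be the total space of
$\OO_{\PP^n}(a)$. A section $y\in H^0(X,aH)$ lifts $\pi$ to:
$$\nu=\nu_y:X\to Y$$
We call $y$ {\bf good} if $\nu$ is birational onto its image and unramified
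outside a closed set of codimension at least two.

Let $\Sigma\subset X$ be the set where $d\pi$ has a one-dimensional kernel.
It is open and dense in the ramification divisor of $\pi$. If $\tau_q$ spans
the kernel at $q\in\Sigma$, then $\ell_q(y):=dy(\tau_q)$ is a linear form on
$H^0(X,aH)$, defined up to scale because $aH$ is pulled back from $\PP^n$. The
map $\nu_y$ is ramified at $q$ exactly when $\ell_q(y)=0$.

\medskip

\nt {\bf Lemma 2.2:} In cases (A) and (B), all the $\ell_q$ are nonzero and a
general $y$ is good. In case (B), the algebra of each fiber of $\pi$ has a
linear form $\lambda$ such that the pairing $\lambda(uv)$ is nondegenerate and
$H^0(X,(a-1)H)$ maps onto $\ker\lambda$.

\medskip

{\bf Proof:} In case (B), Kodaira vanishing and Horrocks' criterion give
$\pi_*\OO_X=\bigoplus\OO(-b_j)$, with one $b_j$ zero and the rest positive.
The relative dualizing sheaf of $\pi$ is $\OO_X(aH)$, so duality gives a map
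$\lambda:\pi_*\OO_X\to\OO(-a)$ inducing a perfect pairing. Therefore one $b_j$
equals $a$, the rest are smaller, and their summands make up $\ker\lambda$.
This proves the last statement, and shows that $H^0(X,aH)$ maps onto the
algebra of every fiber.

So in both cases, sections of $aH$ separate points and tangent vectors in the
fibers of $\pi$. A general $y$ then separates the points of a general fiber,
and has $\ell_q(y)\ne0$ at a general point of each component of $\Sigma$. Such
a $y$ is good.

\medskip

For the rest of this section we only assume that $\nu$ is birational onto its
image $\overline X$. This image is defined by an irreducible weighted
homogeneous polynomial $F(x_0,\dots,x_n,y)$, of some degree $\delta$. Write:
$$a_0=\dots=a_n=1,\qquad a_{n+1}=a,\qquad w=n+1+a$$
Choose a very general point $o\in X$. In particular $\pi$ is \'etale at $o$,
the map $X\to\overline X$ is an isomorphism over a neighborhood of $\nu(o)$,
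and every rational curve through $o$ is free \cite[II.3.11]{Ko}. Let
$\hat o\in\CC^{n+2}$ be the point over $\nu(o)$ with $x_0=1$.

\medskip

\nt {\bf Definition:} $A_e$ is the space of tuples
$\gamma=(\gamma_0(s),\dots,\gamma_{n+1}(s))$ of polynomials with
$\deg\gamma_i\le a_ie$ and $\gamma(0)=\hat o$. A base point of $\gamma$ is a
common zero of $\gamma_0,\dots,\gamma_n$, viewed as sections of
$\OO_{\PP^1}(e)$.

\medskip

Rescaling $s$ gives the coefficients of $s^j$ weight $j$. So $A_e$ is an affine
space of dimension $we$ and volume $1/(e!)^{n+1}(ae)!$.

Let $M_\beta$ be the space of maps $f:\PP^1\to X$ of class $\beta$ with
$f(0)=o$. It is empty or smooth of dimension $c(\beta)$. Pulling back the
$x_i$ and $y$ gives an injection $f\mapsto\gamma_f$ of $M_\beta$ into
$A_{H\cdot\beta}$. Let $Z_\beta$ be the closure of the image, as a reduced
cycle. For a polynomial $B(s)$, put $B\cdot\gamma:=(B^{a_i}\gamma_i)$. If
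$\gamma\in A_e$ satisfies $F(\gamma)=0$, then it defines a map to
$\overline X$, which lifts uniquely to $X$. Since the $x_i$ have no common
zero on $X$, we get a unique factorization:
\begin{equation}\label{fact}
\gamma=B\cdot\gamma_f,\qquad f\in M_\beta,\qquad B(0)=1,\qquad
\deg B\le e-H\cdot\beta
\end{equation}

\nt {\bf Proposition 2.3:} $N_\beta=\vol(Z_\beta)$.

\medskip

{\bf Proof:} We may assume $\beta\neq0$. Put $c=c(\beta)$ and
$e=H\cdot\beta$. A point of the graph space
$\overline M_{0,0}(X\times\PP^1,(\beta,1))$ consists of a map
$f_0:\PP^1\to X$ of some class $\beta_0$, with trees of classes $\beta_j\ne0$
attached at distinct points $p_j$. On the open set where no $p_j$ is $0$, let
$\Gamma_\beta$ be the fiber over $o$ of evaluation at $0$. It has an
equivariant virtual class of dimension $c$. Define:
$$u:\Gamma_\beta\to A_e,\qquad
u=\Big(\prod_j(1-s/p_j)^{H\cdot\beta_j}\Big)\cdot\gamma_{f_0}$$
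The first $n+1$ components come from composing with $\pi$ and applying
Givental's morphism from the graph space of $\PP^n$ to the projective space of
tuples of binary forms \cite{Gi,LLY}. They already define a proper map, since
$\Gamma_\beta$ is closed in the preimage of the space of tuples with the
prescribed nonzero value at $0$. The last component is
$\gamma_0^a\cdot(y/x_0^a)(f_0(s))$, whose Taylor coefficients at $0$ are
regular functions. So $u$ is a proper equivariant morphism.

At a fixed point, $f_0$ is constant and there is one tree, attached at
$\infty$. The fixed locus is therefore
$ev^{-1}(o)\subset\overline M_{0,1}(X,\beta)$. Its virtual normal bundle comes
from moving and smoothing the node, and has Euler class $z(z-\psi)$. Virtual
localization \cite{GP}, pushed forward by $u$ as in \cite[\S3]{Be}, gives:
$$\vol\big(u_*[\Gamma_\beta]^{vir}\big)\,z^{-c}=
\int_{[\overline M_{0,1}(X,\beta)]^{vir}}\frac{ev^*[pt]}{z(z-\psi)}
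=N_\beta\,z^{-c}$$

On the open set $M_\beta\subset\Gamma_\beta$ the virtual class is the
fundamental class and $u$ is injective. So it remains to show that the
complement has image of dimension less than $c$. For given classes $\beta_j$,
the image depends only on $f_0$, which has $c(\beta_0)$ parameters, and on the
$p_j$. If $c(\beta_j)\ge2$, then $p_j$ contributes at most one parameter. If
$c(\beta_j)=1$, then $f_0(p_j)$ lies in the closed set swept out by rational
curves of anticanonical degree one. These are not free, so this set misses
$o=f_0(0)$, and there are finitely many choices for $p_j$. In either case a
tree contributes fewer than $c(\beta_j)$ parameters. Hence
$u_*[\Gamma_\beta]^{vir}=Z_\beta$.

\bigskip

\nt {\bf 3. Osculating Curves.} In this section we prove the following, which
assumes no relation between $H$ and $K_X$.

\medskip

\nt {\bf The General Inequality:} If $X$ is Fano and $\nu:X\to Y$ is
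birational onto its image, then for all $e$ and all $c\le we$:
$$0\le\sum_{H\cdot\beta=e,\ c(\beta)=c}N_\beta\le
\frac{(we-c)!}{(e!)^{n+1}(ae)!}$$

We first need to bound the families of curves that osculate $\overline X$
without lying on it. The next lemma holds for any irreducible hypersurface
$\overline X=\{F=0\}$ in $Y$. Let ${\cal E}=\bigoplus_i\OO_{\PP^1}(a_ie)$.

\medskip

\nt {\bf Lemma 3.1:} Fix positive integers $m_1,\dots,m_k$. Consider the
tuples $(\gamma,p_1,\dots,p_k)$, with $\gamma\in H^0({\cal E})$ and distinct
$p_i\in\CC$, such that $\gamma(p_i)$ lies over a smooth point of $\overline X$
and $F(\gamma)$ vanishes to order exactly $m_i$ at $p_i$. If an irreducible
family $W$ of such tuples dominates $\overline X$ by evaluation at $p_1$, then:
$$\dim W\le we+n+2-\sum(m_i-1)$$

{\bf Proof:} Work at a general point of $W$. Let $E\subset{\cal E}$ be the
subsheaf of those $\xi$ for which $dF(\gamma)\xi$ vanishes to order at least
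$m_i-1$ at each $p_i$. It has colength $\sum(m_i-1)$, so the right side of the
inequality is $\chi(E)$. A tangent vector $(\xi,\dot p_1,\dots,\dot p_k)$ to
$W$ satisfies:
$$dF(\gamma)(\xi+\dot p_i\gamma')\equiv0\pmod{(s-p_i)^{m_i}}$$
where $\gamma'=d\gamma/ds$. Since $dF(\gamma)\gamma'$ has order exactly
$m_i-1$ at $p_i$, we see that $\xi\in H^0(E)$ and that $\xi$ determines the
$\dot p_i$. So it suffices to show that $H^1(E)=0$.

Both $\gamma'$ and the Euler vector $\theta=(a_i\gamma_i)$ are global sections
of $E$. Near $p_1$ we have $E=\ker dF(\gamma)\oplus\OO\gamma'$. This identifies
$E|_{p_1}/\langle\gamma',\theta\rangle$ with the tangent space to
$\overline X$, and the class of $\xi$ with the derivative of evaluation at
$p_1$. That derivative is surjective, by generic smoothness. So $E$ is
generated by global sections at $p_1$. Its summands therefore have
non-negative degrees, and $H^1(E)=0$.

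\medskip

Take $k=1$, pass to the fiber over $\nu(o)$, and remove the two parameters of
translation and scaling. Since $o$ is very general, we find for all $e$ and
all finite $m$:
\begin{equation}\label{osc}
\dim\{\gamma\in A_e:\ {\rm ord}_0F(\gamma)=m\}\le we-m+1
\end{equation}

\nt {\bf Proof of the General Inequality:} Write
$F(\gamma(s))=\sum_{j\ge1}g_j(\gamma)s^j$. Then $g_j$ is a polynomial of weight
$j$ on $A_e$. Let $V$ be the zero scheme of $g_1,\dots,g_{we-c}$. By Lemma
2.1(a) and Proposition 2.3, it is enough to show that each component $Z$ of
each $Z_\beta$ in the sum is a component of $V$.

Let $Z'$ be a component of $V$ containing $Z$. If $F(\gamma)\ne0$ at its
general point, then $\dim Z'\le c$ by (\ref{osc}). Suppose instead that
$F(\gamma)=0$ on $Z'$. The general member of $Z'$ has no base point, since
this is true of $Z$, so (\ref{fact}) gives $Z'\subset Z_{\beta'}$ for some
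$\beta'$ of degree $e$. Now $Z_{\beta'}$ lies in the closed set
$u(\Gamma_{\beta'})$, whose members without base points all come from
$M_{\beta'}$. Hence $\beta'=\beta$, and again $\dim Z'\le c$. So $Z'=Z$.

\medskip

\nt {\bf Proof of the Inequality in Index Two or More:} Take a good $y$. Here
$c=\iota e$ and $we-c=de$, so the General Inequality reads $0\le N_e\le I_e$.

\bigskip

\nt {\bf 4. The Index One Case.} Assume (A) or (B), let $y$ be good, and put:
$$V_e:=\{g_1=\dots=g_{de}=0\}\subset A_e$$
By (\ref{osc}), the part of $V_e$ where $F(\gamma)\ne0$ has dimension at most
$\iota e$. By (\ref{fact}), the rest is a union of pieces of dimension
$\iota(e-r)+r$ with $0\le r\le e$. So in every index, $V_e$ is a complete
intersection of dimension $\iota e$, and:
\begin{equation}\label{ci}
\vol[V_e]=I_e
\end{equation}

When $\iota=1$, the pieces with $r>0$ are large enough to be components. For
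$H\cdot\beta=e-r$, let $W_{\beta,r}$ be the image of:
$$\CC^r\times Z_\beta\to A_e,\qquad (B,\gamma)\mapsto B\cdot\gamma$$
This map is finite, because it is equivariant and only the origin maps to the
origin. It is generically injective by (\ref{fact}). The coefficients of $B$
have weights $1,\dots,r$, so:
$$\vol(W_{\beta,r})=N_\beta/r!$$
Different pairs $(\beta,r)$ have no components in common. Thus the index one
inequality follows from (\ref{ci}) and:

\medskip

\nt {\bf Lemma 4.1:} If $\iota=1$, then $V_e$ has multiplicity at least
$I_1^{\,r}=(d!/a!)^r$ along each component $W$ of $W_{\beta,r}$.

\medskip

{\bf Proof:} Put $e'=e-r$ and note that $d=n+a$. Take a general point
$B\cdot\gamma_f$ of $W$, with $B=\prod_{j=1}^r(1-s/p_j)$. The $p_j\in\CC^*$ are
distinct, $x_0$ does not vanish at $f(p_j)$, and $\overline X$ is smooth at
$\nu f(p_j)$. A general free curve avoids any given set of codimension two
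\cite[II.3.7]{Ko} and $o$ is very general, so $\nu$ is unramified along $f$.
(The constant map $f$ is allowed.)

\medskip

We first choose a transversal slice. Consider the tuples
$B\cdot(\gamma+v)$ with $\gamma\in A_{e'}$, $v_0=0$ and:
$$v_i=\sum_{j=1}^r\sum_{l=1}^{a_i}v_{ijl}\Big(\frac{s}{s-p_j}\Big)^l
\qquad(1\le i\le n+1)$$
Then $(p_j,\gamma,v_{ijl})$ are local analytic coordinates on $A_e$. Indeed,
$(B,\gamma_0)\mapsto B\gamma_0$ is \'etale where the factors are coprime, and
for given $B$ the other coordinates are found by partial fractions. In these
coordinates $W$ is given by $v=0$ and $\gamma\in Z_\beta$. So we get a
transversal slice $S$ by fixing the $p_j$ and setting $\gamma=\gamma_f+\eta$,
where $\eta$ ranges over a complement to the tangent space of $Z_\beta$. There
are $de'$ coordinates $\eta$, to which we now give weight one, and $dr$
coordinates $v_{ijl}$, to which we give weight $l$. The product of these
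weights is $(a!)^r$.

Since $V_e$ is Cohen-Macaulay, its multiplicity along $W$ is the colength of
the ideal $J=(g_1,\dots,g_{de})$ in the local ring $(\OO_S,\mathfrak m)$. By
Lemma 2.1(b), it suffices to prove:

\medskip

\nt {\bf Claim:} $J$ is generated by $de'$ elements of $\mathfrak m$ together
with elements $h_{jl}$ ($1\le j\le r$, $1\le l\le d$) of weighted order at
least $l$.

\medskip

By Nakayama's lemma we may work over $R=\OO_S/\mathfrak m^M$ for a large $M$.
Then $\tilde\gamma=\gamma_f+\eta+v$ defines a deformation over $R$ of the map
$\nu f:\PP^1-\{p_1,\dots,p_r\}\to Y$.

For each $p\in\PP^1$, the map $\nu$ embeds a neighborhood of $f(p)$ as a smooth
analytic hypersurface in $Y$. Let $\phi_p$ be its local equation, taking
$\phi_p=F/x_0^\delta$ for $p=0,p_1,\dots,p_r$. Choose a small disc $U_p$ about
$p$, so that $\phi_p$ is an equation for the corresponding branch at every
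point of $U_p$, and so that each $p_j$ lies only in its own disc. Along
$U_p\cap U_{p'}$ the ratio $\phi_p/\phi_{p'}$ is a unit. The pull-backs of
these units by $\tilde\gamma$ are the transition functions of a line bundle
${\cal N}$ on $\PP^1_R$. Modulo $\mathfrak m$, this is the pull-back by $f$ of
the normal bundle of $\nu$, so:
$$\deg{\cal N}=we'-e'=de'$$

The functions $\phi_p(\tilde\gamma)$ patch to a section $\sigma$ of ${\cal N}$
with poles at the $p_j$. It vanishes at $0$, and it vanishes modulo
$\mathfrak m$. Near $0$ it is a unit times $F(B\cdot\tilde\gamma)$, so its
first $de$ Taylor coefficients generate $J$. Near $p_j$ it is
$F(\tilde\gamma)/\tilde\gamma_0^\delta$, and the denominator is a unit. Since
$v_{ijl}$ comes with a pole of order $l$, the coefficient $c_{jl}$ of
$(s-p_j)^{-l}$ in $\sigma$ has weighted order at least $l$.

Let $P$ be the module of sections of ${\cal N}(d\sum p_j)$ that vanish at $0$.
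It is free, with a basis of $de'$ sections without poles and sections
$\sigma_{jl}$ ($l\le d$) whose only principal part is $(s-p_j)^{-l}$. Choose
such sections $\sigma_{jl}$, vanishing at $0$, for $l>d$ as well. The bundle
${\cal N}(d\sum p_j)$ has degree $de$, so Taylor expansion is an isomorphism:
$$P\cong sR[s]/(s^{de+1})$$
Thus $J$ is generated by the coordinates of the element of $P$ having the same
expansion as $\sigma$. The first $de'$ coordinates lie in $\mathfrak m$. Since
$\sigma-\sum c_{jl}\sigma_{jl}$ has no poles, the coordinate along
$\sigma_{jl}$ is $c_{jl}$ plus an $R$-linear combination of the $c_{j'l'}$ with
$l'>d$. It has weighted order at least $l$. This proves the claim and the
lemma.

\bigskip

\nt {\bf 5. The Case of Equality.} Suppose that equality holds in the Main
Theorem for all $e$, in any index. We will show that $(X,H)$ is a model by
varying $y$ while keeping $\pi$ fixed.

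\medskip

\nt {\bf Lemma 5.1:} Under this assumption, the maps $\nu_y$ for good $y$ are
all ramified at the same points.

\medskip

{\bf Proof:} Let $y$ and $y'$ be good, and take $o$ very general for both.
Volumes are positive, so (\ref{ci}) shows that $V_e$ has no components besides
those we have counted, and that it has multiplicity one along the $Z_\beta$ of
degree $e$. Since $V_e$ is a complete intersection, the open subscheme
$V_e^\circ$ of tuples without base points is reduced. Its points are the
$\gamma_f$ for maps $f$ of degree $e$.

We have $\partial F/\partial y\ne0$ at $\hat o$, and $d>a$. So the equations
$g_1,\dots,g_{ae}$ of $V_e$ successively express the coefficients of
$\gamma_{n+1}$ in terms of those of $\gamma_0,\dots,\gamma_n$. Forgetting
$\gamma_{n+1}$ therefore identifies $V_e^\circ$ with the reduced scheme of maps
$\pi f$, which is the same for $y$ and $y'$. In particular, the dimension of
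the tangent space to $V_e$ at $\gamma_f$ is the same for both.

Let us compute it. Let $K\subset{\cal E}$ be the kernel of $dF(\gamma_f)$. In
the Euler sequence:
$$0\to\OO\to{\cal E}\to(\nu f)^*T_Y\to0$$
the subbundle $K/\OO$ is the saturation of $f^*T_X$. So
$\deg K=\iota e+\rho$, where $\rho\ge0$ vanishes exactly when $\nu$ is
unramified along $f$. Since $f$ is free, the summands of $K$ have non-negative
degrees. The tangent space consists of the $\xi\in H^0({\cal E})$ with
$\xi(0)=0$ whose image in ${\cal E}/K$ vanishes to order $de+1$ at $0$. But
${\cal E}/K$ has degree $de-\rho$, so this image is zero. The tangent space is
thus $H^0(K(-1))$, of dimension $\iota e+\rho$. We conclude that $\nu_y$ is
unramified along $f$ if $\nu_{y'}$ is.

Finally, let $\nu_{y'}$ be unramified at $q\neq o$. Since $X$ is rationally
connected, there is a map $f$ with $f(0)=o$ and $f(\infty)=q$ such that
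$f^*T_X(-2)$ is generated by global sections \cite[V.2.13, IV.3.9]{Ko}. A
general deformation fixing these two points avoids the ramification locus of
$\nu_{y'}$ \cite[II.3.7]{Ko}. So $\nu_y$ is unramified at $q$.

\medskip

It follows that there are only finitely many distinct hyperplanes
$\ker\ell_q$ for $q\in\Sigma$. Otherwise their union would be dense and would
contain a good $y$, with $\nu_y$ ramified at some $q\in\Sigma$, while a general
$\nu_{y'}$ is unramified there.

\medskip

\nt {\bf Proof of the Equality Statement in Case (A):} Embed $X\subset\PP^N$ by
$|H|$, so that $\pi$ is the projection from a general linear space $\Lambda$ of
codimension $n+1$. For $q\in\Sigma$, the embedded tangent space ${\bf T}_qX$
meets $\Lambda$ in one point, and $\ker\ell_q$ consists of the linear forms
vanishing at that point.

Suppose $N\ge n+2$. Then the secant variety of $X$ has dimension at least
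$n+2$, since a secant variety of dimension $n+1$ is linear. By Fulton-Hansen
\cite{FH}, the union of the tangent spaces either equals the secant variety or
has dimension $2n\ge n+2$. So it meets $\Lambda$ in an infinite set. By
Kleiman's transversality theorem, the pairs $(q,q')$ with
$q'\in{\bf T}_qX\cap\Lambda$ form a set of pure dimension $n-1$, and those with
$\dim({\bf T}_qX\cap\Lambda)=j\ge1$ form a subset of dimension at most
$n-(j+1)^2+j<n-1$. So the pairs with $q\in\Sigma$ are dense, and they give
infinitely many hyperplanes. This is a contradiction. Since $\iota\le n$
excludes $N=n$, the manifold $X$ is a hypersurface, of degree $d$ by
adjunction.

\medskip

\nt {\bf Proof of the Equality Statement in Case (B):} Suppose $\deg\pi\ge3$.
Then $\pi$ is ramified, and we may choose $q\in\Sigma$. The linear form
$D(u)=du(\tau_q)$ on the algebra of the fiber through $q$ is nonzero, and the
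pairing $D(uv)$ has rank two. So $D$ is not a multiple of the form $\lambda$ of
Lemma 2.2, and there is a section $h$ of $(a-1)H$ with $dh(\tau_q)\ne0$. For
$q'\in\Sigma$ near $q$:
$$\ell_{q'}(x_ih)=x_i(q')\,dh(\tau_{q'})\qquad(0\le i\le n)$$
so $\ker\ell_{q'}$ determines $\pi(q')$. Since $\Sigma$ has pure dimension
$n-1\ge1$, we again have infinitely many hyperplanes, a contradiction. Degree
one is excluded by $\iota\le n$. So $\pi$ is a double cover, and its branch
divisor has degree $2a$ by the Hurwitz formula.

\medskip

The converse is the mirror theorem quoted in \S1, so the Main Theorem is
proved.

\bigskip

\nt {\bf 6. Using the Inequalities.} Put $\kappa=d^d/a^a$.

\medskip

\nt {\bf Corollary 6.1:} In case (A) or (B), $T(X)\le T(X_0)$, and:
$$T(X_0)=\iota\,\kappa^{1/\iota}\ \mbox{ if }\iota\ge2,\qquad
T(X_0)=\kappa-\frac{d!}{a!}\ \mbox{ if }\iota=1$$

{\bf Proof:} The multinomial theorem gives:
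$$(\iota e)!\,I_e=\frac{(\iota e)!}{(e!)^\iota}\cdot
\frac{(de)!}{(e!)^{n+1-\iota}(ae)!}\le\iota^{\iota e}\kappa^e$$
and by Stirling's formula this is the exact exponential rate of growth. That
settles $\iota\ge2$. For a series $\sum G_ct^c$ with non-negative coefficients,
$\limsup(c!\,G_c)^{1/c}$ is the infimum of the $T>0$ for which the series is
$O(\exp Tt)$ as $t\to+\infty$ (evaluate at $t=c/T$). When $\iota=1$, apply this
to $G_X(t)\le G_{X_0}(t)=\exp(-I_1t)\sum I_et^e$.

\medskip

Here are the resulting maxima of $T(X)$ in low dimensions:
$$\begin{array}{l|ccc}
 & n=2 & n=3 & n=4\\ \hline
-K_X\ \mbox{very ample} & 21 & 232 & 3005\\
-K_X\ \mbox{base point free} & 52 & 1608 & 63856
\end{array}$$
A del Pezzo surface of degree one has
$G_X=\exp(-60t)\sum\frac{(6e)!}{(e!)^2(2e)!(3e)!}t^e$, hence $T(X)=372$. So a
single base point of $|H|$ can destroy the conclusion of the Main Theorem. We
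do, however, have:

\medskip

\nt {\bf Corollary 6.2:} Every Fano manifold of dimension $n\ge2$ satisfies:
$$T(X)\le(n+2)^{n(n+2)(n+3)/2}$$

{\bf Proof:} By Angehrn-Siu \cite{AS}, if $L$ is ample then
$K_X+\binom{n+2}{2}L$ is base point free and separates points. So this holds
for $H=-mK_X$ with $m=n(n+3)/2$, and $\nu_y$ is birational onto its image for
$a=1$ and general $y$. The General Inequality with $e=mc$ gives:
$$c!\,G_c\le\frac{((n+2)mc)!}{((mc)!)^{n+2}}\le(n+2)^{(n+2)mc}$$

\medskip

\nt {\bf 7. A Version with Several Points.} Now let $X\subset\PP^N$ be any
irreducible projective variety. Let $M^*_{0,k}(X,e)$ be the space of
$k$-pointed maps $\PP^1\to X$ of degree $e$ that are birational onto their
images, up to isomorphism. Let $R(X;e,k)$ be the number of isolated points in a
general fiber of $M^*_{0,k}(X,e)\to X^k$. It counts the isolated rational
curves of degree $e$ through $k$ general points.

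\medskip

\nt {\bf Theorem 7.1:} For every $k\ge1$, we have $R(X;e,k)\le R(X_0;e,k)$ in
each of the following cases:

\medskip

(i) $\dim X=2$, $e=k+1$, and $X_0$ is a smooth cubic surface.

(ii) $\dim X=3$, $e=k$, and $X_0$ is a smooth cubic threefold.

(iii) $\dim X=3$, $e=2k$, and $X_0$ is a smooth quartic threefold.

\medskip

For example, no surface has more than $84$ isolated rational cubics through two
general points. (A cubic surface has $72$ twisted cubics and $12$ nodal plane
sections.) For $k=1$, compare Schicho's classification of surfaces with several
families of conics \cite{Sc} in case (i), and \cite{MP} in case (ii).

\medskip

{\bf Proof:} Let $n=\dim X$ and $d=\deg X_0$. A finite birational projection
induces a homeomorphism between the spaces of curves through general points, so
we may assume that $X\subset\PP^{n+1}$. In the three cases, define contact
orders $(m_1,\dots,m_k)$ and a function $\varphi$ by:
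$$\begin{array}{lll}
{\rm (i)} & (7,3,\dots,3) & \varphi(b)=b-1\\
{\rm (ii)} & (4,3,\dots,3) & \varphi(b)=b\\
{\rm (iii)} & (9,8,\dots,8) & \varphi(b)=b/2
\end{array}$$
Then $k=\varphi(e)$ and $\sum m_i=de+1$. The function $\varphi$ is
superadditive, and for $b\ge1$:
\begin{equation}\label{num}
|I|\le\varphi(b)\ \Longrightarrow\ \sum_{i\in I}m_i\le db+1
\end{equation}
By the dimension count for free curves, a rational curve of degree $b$ on $X_0$
passes through at most $\varphi(b)$ general points.

Let ${\cal J}$ be the smooth irreducible variety parametrizing distinct points
$q_1,\dots,q_k\in\PP^{n+1}$ together with an $(m_i-1)$-jet of a smooth
hypersurface at each $q_i$. Let
${\cal I}\subset{\cal J}\times M^*_{0,k}(\PP^{n+1},e)$ be the locus where
$f(p_i)=q_i$ with contact of order at least $m_i$ for each $i$. It is locally
cut out by $kn+de+1$ equations, and this is the dimension of
$M^*_{0,k}(\PP^{n+1},e)$. So an isolated point of any fiber of
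${\cal I}\to{\cal J}$ deforms to isolated points of all nearby fibers. Let
$\mu$ be the number of isolated points in a general fiber.

Consider first the fiber over the jets of $X$ at general points. By Lemma 3.1,
its members that do not lie on $X$ form a set of dimension at most:
$$(n+2)e+n+2-\sum(m_i-1)-kn-4=0$$
where the $4$ accounts for reparametrization and scaling. So the isolated curves
on $X$ are isolated in this fiber, and $R(X;e,k)\le\mu$.

Now consider the jets of $X_0$ at general points $q_i$. Since $\sum m_i>de$,
the fiber of ${\cal I}$ coincides, as a scheme, with the fiber of
$M^*_{0,k}(X_0,e)\to X_0^k$. This is finite and reduced, by freeness and
generic smoothness. To prove that $\mu\le R(X_0;e,k)$, it therefore suffices to
show that every stable map $f$ which is a limit from nearby fibers lies in this
fiber.

Call a nonconstant component of $f$ inner if it maps into $X_0$, and outer
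otherwise. Let $b$ be the total degree of the inner components, and let $I$ be
the set of $i$ for which $q_i$ lies on the image of one of them. For
$i\notin I$, the outer components meet $X_0$ at $q_i$ with total multiplicity
at least $m_i$. This follows from the argument principle, applied to local
equations that represent the nearby jets and converge to an equation of $X_0$.
If $b=0$, we get $de+1\le de$, which is absurd. If $0<b<e$, then by
connectedness some outer component also meets $X_0$ at a point of an inner one.
Hence:
$$\sum_{i\notin I}m_i\le d(e-b)-1$$
But $|I|\le\varphi(b)$, and adding (\ref{num}) gives the same absurdity. So
$b=e$, and $f$ maps into $X_0$.

Let $b_j$ be the degrees of the distinct irreducible curves in the image. Then
$k\le\sum\varphi(b_j)\le\varphi(e)=k$. So each curve occurs with multiplicity
one and passes through exactly $\varphi(b_j)$ of the points, and no two curves
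share a point $q_i$. In case (i), equality already forces a single curve. In
cases (ii) and (iii), curves through disjoint sets of general points are
disjoint, because a general free curve on a threefold avoids any given curve.
So connectedness forces a single curve there too. Finally, a contracted tree
would now have to carry two marked points, which is impossible because the
$q_i$ are distinct. Thus $f\in M^*_{0,k}(X_0,e)$, and the theorem follows.

\end{document}
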